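# The Limits of Iterated Admissibility in Games on Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For win/lose ω-regular games of perfect information on finite graphs, the outcomes that survive iterated elimination of dominated strategies can be analysed in polynomial space. Whether this extends to imperfect information was left open. We show that it does not. The problem is undecidable for two players with reachability objectives, even if one is perfectly informed and the other misses only the opponent's last two moves. Every bounded number of elimination stages remains decidable in such games. For two blind players, the transfinite elimination can need uncountably many stages and is at least as hard as second-order arithmetic. Under perfect information, a single energy objective makes the problem undecidable, and no formula of Strategy Logic defines iterated admissibility, even on finite trees.

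## 1 Introduction

Games on graphs model systems whose components pursue their own objectives. To reason about such a system, one must say which behaviours are rational. A classical answer is *iterated admissibility*: discard every strategy that is weakly dominated, and repeat in the reduced game.

Berwanger [1] carried this notion over to infinite win/lose games of perfect information. Brenguier, Raskin and Sassolas [2] then studied the *winning coalition problem*, which asks whether some surviving profile makes given players win and others lose. They proved it PSPACE-complete for safety, reachability and Muller objectives, and concluded that iterated admissibility is a computationally viable alternative to Nash equilibria. They asked for extensions to imperfect information and to quantitative objectives. The first of these matters most for distributed systems, where a component rarely sees what the others have just done.

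We prove that both extensions are impossible, already in very restricted cases.

1. **Delayed observation.** The winning coalition problem is undecidable for two-player reachability games on finite graphs. Player 2 may be perfectly informed, and player 1 may see everything except the last two moves of player 2. The same holds for every longer delay (Theorem 4.1).
2. **Bounded reasoning.** If one of two alternating players is perfectly informed, the problem is decidable for every finite number of stages (Theorem 4.2). The undecidability therefore comes from the iteration alone.
3. **Blind players.** If neither player observes anything, the elimination on a finite graph can last uncountably many stages. Its final result is at least as hard to compute as truth in second-order arithmetic (Theorem 4.3).
4. **Perfect information.** The problem is undecidable for three players with two safety objectives and one energy objective (Theorem 5.1). Iterated admissibility is also not definable in monadic second-order logic on finite trees (Theorem 5.2).

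The first result separates the two solution concepts. In those games one player knows more than the other, so the existence of a Nash equilibrium is decidable [3].

|       | $C$ | $D$ | $E$ |
|-------|-----|-----|-----|
| $A$   | 1   | 1   | 0   |
| $B$   | 1   | 0   | 1   |

*Figure 1. Payoffs of the row player in a race between the columns $D$ and $E$.*

Figure 1 shows the mechanism behind the lower bounds. Initially neither row dominates the other. If $D$ disappears while $E$ is still present, then $A$ is eliminated. If $E$ disappears first, then $B$ is eliminated. If they disappear together, both rows stay. Thus weak dominance can compare the *stages* at which two strategies are removed. We store counters as differences between such stages, and use races for zero tests.

**Related work.** Admissibility without iteration has been studied for imperfect information [4], quantitative games [5] and concurrent games [6]. In particular, admissible strategies need not exist under imperfect information [4]. The known undecidability of distributed synthesis [7] requires two processes with incomparable information, and so does not apply to Theorem 4.1. For energy games, undecidability results on equilibria appear in [8].

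Several ingredients come from elsewhere. Simulating circuits by eliminations in a matrix game is standard; see [9, 10]. Our networks use the gates of race logic [11, 12]. Comparing stages to obtain arithmetic is due, for inflationary modal fixed points, to Dawar, Grädel and Kreutzer [13]. Counters are stored as time differences in the freezing cellular automata of Goles, Ollinger and Theyssier [14]. Lipman [15] showed that iterated elimination can be transfinite. Lemma 5.3 is the value-based characterization of [1, 2], stated for infinite arenas. What is new here is the embedding of these computations in finite-state win/lose games, and the resulting theorems.

**Organization of the paper.** Section 2 fixes the definitions. Section 3 introduces race networks and shows that they simulate counter machines. Section 4 treats imperfect information, and Section 5 treats perfect information.

## 2 Definitions

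### 2.1 Multiplayer games

**Definition 2.1 (Games).** A *game* consists of:

- a finite set of players, and a set of states $V=\biguplus_i V_i$ with an initial state $s_0$;
- a finite set of actions $\Sigma$ and a transition function $V\times\Sigma\to V$;
- for each player $i$, an observation function $\mathrm{obs}_i:V\times\Sigma\to O_i$, with $O_i$ finite, and a set $\mathrm{Win}_i$ of runs.

The set $V$ is finite unless stated otherwise. We call a pair in $V\times\Sigma$ an *edge*. A *history* is a finite path from $s_0$, and a *run* is an infinite one. The *view* of player $i$ is the sequence of observations of the edges taken so far. A *strategy* of player $i$ is a function $O_i^*\to\Sigma$, which is applied to his view at states of $V_i$. A profile of strategies determines a run, its *outcome*. Player $i$ wins if the outcome lies in $\mathrm{Win}_i$.

Player $i$ is *perfectly informed* if $\mathrm{obs}_i(v,a)=a$, and *blind* if $\mathrm{obs}_i$ is constant. A two-player game is *alternating* if it proceeds in rounds $0,1,2,\dots$, each consisting of a move of player 2 followed by a move of player 1.

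In an alternating game, player 1 has *delay* $d$ if, when he moves in round $n$, he has observed exactly his own actions and those of player 2 in rounds up to $n-d$. This is realized by storing the last $d$ actions of player 2 in the state. Delay 0 is perfect information, and delay 1 amounts to simultaneous moves. With delay $\infty$, player 1 never observes player 2.

### 2.2 Winning conditions

- A *reachability* objective asks to visit a given set of states.
- A *safety* objective asks to avoid a given set $\mathrm{Bad}_i$ of states.
- A *Muller* objective prescribes the allowed sets of states visited infinitely often.
- An *energy* objective puts integer weights on the edges and asks that every prefix of the run have nonnegative total weight.

### 2.3 Admissibility

The following notions depend only on who wins each profile. They therefore apply equally to *matrix games*, which are given by arbitrary strategy sets and a set of winners for each profile.

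**Definition 2.2 (Dominance).** Let $S=\prod_i S_i$ be a set of profiles and let $\sigma,\sigma'\in S_i$. Then $\sigma'$ *dominates* $\sigma$ in $S$ if:

- for every $\tau\in S_{-i}$, if player $i$ wins $(\sigma,\tau)$ then he wins $(\sigma',\tau)$; and
- for some $\tau\in S_{-i}$, he wins $(\sigma',\tau)$ and loses $(\sigma,\tau)$.

A strategy is *admissible* in $S$ if no strategy dominates it in $S$.

Let $S^0$ be the set of all profiles. Let $S_i^{\alpha+1}$ consist of the strategies of $S_i^\alpha$ that are admissible in $S^\alpha$, and take intersections at limit ordinals. As in [2], the *iteratively admissible* profiles are those of $S^*=S^\omega$. We write $S^\infty$ for the intersection over all ordinals. As in [1], strategies are compared from the initial state.

Allowing dominance by finite lotteries changes nothing in win/lose games: if a lottery dominates $\sigma$, so does one of its components.

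**Lemma 2.3.** *Let $\pi_i$ map the strategies of player $i$ in one game onto his strategies in a second game. Suppose that each profile and its image have the same winners. Then, at every stage, a strategy survives in the first game if and only if its image survives in the second.*

*Proof.* Use induction on the stage. If the claim holds at stage $\alpha$, the maps $\pi_i$ send the survivors of the first game onto those of the second. Hence $\sigma'$ dominates $\sigma$ exactly when $\pi_i(\sigma')$ dominates $\pi_i(\sigma)$. Preimages commute with intersections, which handles limit stages. ∎

### 2.4 Decision problems

**Winning coalition problem.** Given a game and sets $W,L$ of players, is there a profile in $S^*$ that is won by every player of $W$ and lost by every player of $L$?

We also consider the versions in which $S^*$ is replaced by $S^n$ or by $S^\infty$. For reachability objectives, the complement of the problem is an instance of the LTL model-checking under admissibility problem of [2]. Theorem 4.1 therefore applies to that problem too.

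## 3 Race networks

### 3.1 Firing times

**Definition 3.1 (Race network).** A *race network* is a set of nodes. Each node $v$ has a family of pairwise disjoint sets of nodes, called its *triggers*. Their union $I(v)$ is the set of *inputs* of $v$. The node may also have one *blocker* $b(v)\notin I(v)$. We say that $v$ *reads* its inputs and its blocker.

Put $F^0=\emptyset$, take unions at limit ordinals, and let
$$F^{\alpha+1}=F^\alpha\cup\{v : \text{some trigger of } v \text{ is contained in } F^\alpha, \text{ and } v \text{ has no blocker in } F^\alpha\}.$$
The *firing time* $T(v)$ is the least $\alpha$ with $v\in F^\alpha$. It is $\infty$ if $v$ never fires.

Suppose that every node reads finitely many nodes. Then $F^{\omega+1}=F^\omega$, and
$$T(v)=\begin{cases}\mu+1&\text{if }\mu<T(b(v)),\\ \infty&\text{otherwise,}\end{cases}\qquad\text{where }\mu=\min_{J}\,\max_{u\in J}T(u).\tag{1}$$
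Here $J$ ranges over the triggers of $v$, the maximum of the empty set is $0$, and an absent blocker has time $\infty$. A *relay* of $u$ is a node with the single trigger $\{u\}$ and no blocker. It fires at time $T(u)+1$.

### 3.2 Simulating counter machines

A *layered network* has layers $0,1,2,\dots$, each with four distinguished nodes called *ports*. Layer 0 contains only its ports. They have the single trigger $\emptyset$ and no blocker, so they fire at time 1. All other layers are copies of one finite acyclic *pattern*. A node of the pattern reads nodes of its own layer and ports of the preceding layer.

A *two-counter machine* has control states $0,\dots,K-1$ and counters $c_1,c_2$. It starts in state 0 with both counters at 0. Each transition has a source state and a guard, which is *true*, $c_k=0$ or $c_k>0$. It adds a vector $(\Delta_0,\Delta_1,\Delta_2)$ to the configuration $(q,c_1,c_2)$, and decrements $c_k$ only under the guard $c_k>0$. At most one transition is enabled in each configuration, and the machine halts if none is. Halting is undecidable [16]. We assume that the machine has at least one transition.

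**Lemma 3.2.** *From a two-counter machine $M$ one can compute a layered network with a port $t$ such that:*

1. *every node of the pattern has at least one trigger, all its triggers are nonempty, and the ports of the pattern are relays;*
2. *the port $t$ of layer $n$ fires if and only if $M$ performs at least $n$ steps.*

*Proof.* Call the ports $t,z_0,z_1,z_2$. Consider terms over these four variables, evaluated in $\mathbb Z\cup\{\infty\}$. Terms are built from $\min$, $\max$, addition of an integer constant, and the operation
$$x\prec y=\begin{cases}x&\text{if }x<y,\\ \infty&\text{otherwise.}\end{cases}$$

*Terms can be computed with a delay.* For each term $E$ and every sufficiently large $D$, we build a finite acyclic fragment whose output fires at time $E+D$. In this expression the variables denote the firing times of the preceding ports.

- For a variable, use a chain of $D$ relays.
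- For $E+c$, use the fragment for $E$ with delay $D+c$.
- For a binary operation, take disjoint fragments for the two arguments with delay $D-1$. Let $u,u'$ be their outputs, and add one node. It has triggers $\{u\},\{u'\}$ for $\min$, and trigger $\{u,u'\}$ for $\max$. For $\prec$, it has trigger $\{u\}$ and blocker $u'$.

These fragments are correct by (1), since all the operations commute with translations.

*One step of $M$ is given by terms.* Encode the configuration $(q,c_1,c_2)$ by any finite values with
$$(z_0,z_1,z_2)=(t+q,\;t+c_1,\;t+c_2).$$
The ports of layer 0 encode the initial configuration. The term
$$\mathrm{eq}(x,y)=\max\bigl(x\prec(y+1),\;y\prec(x+1)\bigr)$$
equals $x$ if $x=y$, and $\infty$ otherwise.

Let $e$ be a transition with source $q_e$ and vector $\Delta^e$. Let $g_e$ be $t$, $\mathrm{eq}(t,z_k)$ or $t\prec z_k$, according as its guard is *true*, $c_k=0$ or $c_k>0$. Then
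$$f_e=\max\bigl(\mathrm{eq}(t,z_0-q_e),\,g_e\bigr)$$
equals $t$ if $e$ is enabled, and $\infty$ otherwise. Define
$$t'=\min_e f_e,\qquad z_k'=\min_e\bigl(\max(f_e,z_k)+\Delta^e_k\bigr)\quad(k=0,1,2).$$
If a transition is enabled, these four values encode the next configuration, because $z_k\ge t$. If none is enabled, they are all $\infty$. They are also all $\infty$ when the four arguments are.

The pattern computes the four terms with a common delay and ends each fragment with a relay, which serves as the port. A common delay preserves the encoding, so claim 2 follows by induction on $n$. Claim 1 holds by construction. ∎

## 4 Imperfect information

This section proves three theorems. The first is our main result.

**Theorem 4.1.** *Fix $d\in\{2,3,\dots,\infty\}$. The winning coalition problem is undecidable for alternating reachability games in which player 2 is perfectly informed and player 1 has delay $d$. This holds with $W=\{1,2\}$ and $L=\emptyset$, for both $S^*$ and $S^\infty$.*

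**Theorem 4.2.** *Consider alternating games with reachability, safety or Muller objectives in which player 2 is perfectly informed and player 1 has an arbitrary observation function. Given such a game and $n\in\mathbb N$, the winning coalition problem for $S^n$ is decidable.*

**Theorem 4.3.** *For alternating Muller games with two blind players, truth in second-order arithmetic many-one reduces to the winning coalition problem for $S^\infty$. There is such a game in which $S^\alpha\ne S^\infty$ for every countable ordinal $\alpha$.*

### 4.1 From networks to matrix games

A race network is *two-coloured* if each node belongs to player 1 or player 2, each node reads only nodes of the other player, and no two nodes are inputs of each other. Fix such a network, possibly infinite, and a set of *goal* nodes.

We define a two-player matrix game. We describe each strategy $x$ by the set $B(x)$ of opposing strategies that it *beats*, meaning that the owner of $x$ wins when $x$ is played against them.

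A node $v$ of player $i$ contributes the following strategies.

| Strategy $x$ | Owner | $B(x)$ |
|---|---|---|
| $v$ | $i$ | $\{v^1\}\cup I(v)$ |
| $v^J$, for each trigger $J$ of $v$ | $i$ | $\{v^1,b(v)\}\cup(I(v)\setminus J)$ |
| $v^0$ and $v^1$ | $3-i$ | $\{v^2,v\}$ if $v$ is a goal, $\{v^2\}$ otherwise |
| $v^2$ and $v^6$ | $i$ | $\{v^3\}$ |
| $v^3$ | $3-i$ | $\{v^4\}$ |
| $v^4$ | $i$ | $\{v^5\}$ |
| $v^5$ | $3-i$ | $\{v^6\}$ |

If $v$ has no blocker, $b(v)$ in the table stands for $v^0$. We call the strategies $v^J$ the *rivals* of $v$, and $v^0,\dots,v^6$ its *guards*. The game may also contain any number of *void* strategies, which beat nothing and which nothing beats.

**Example 4.4.** Suppose that $v$ has the single trigger $\{u\}$ and the blocker $b$. The rows $v,v^{\{u\}}$ and the columns $v^1,u,b$ then form the matrix of Figure 1.

**Lemma 4.5.** *At every ordinal stage $\alpha$, all guards survive, and a node $v$ survives if and only if $v\notin F^\alpha$. Moreover, $S^\alpha$ contains a profile won by both players if and only if some goal lies outside $F^\alpha$.*

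*Proof.* We prove the first assertion by induction on $\alpha$. Stage 0 and limit stages are immediate. Assume the assertion up to $\alpha$, and let $B^\alpha(x)$ be the part of $B(x)$ that survives at stage $\alpha$. A survivor $x$ is dominated at this stage exactly when $B^\alpha(x)\subsetneq B^\alpha(x')$ for another survivor $x'$ of the same player.

*Guards.* Each guard of $v$ beats one of $v^2,\dots,v^6$, and these survive at stage $\alpha$. All strategies that beat a given one of these five have the same set $B$. So no guard is dominated.

*Nodes.* The strategies that beat $v^1$ are exactly $v$ and its rivals. Since $v^1$ survives, these strategies can be dominated only by one another, at stage $\alpha$ and at all earlier stages. Let $v\notin F^\alpha$.

Suppose first that the blocker of $v$ lies in $F^\alpha$. Then $B^\alpha(v^J)\subseteq B^\alpha(v)$ for every trigger $J$. So $v$ is not dominated, and it does not fire either.

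Suppose now that $b(v)$ survives at stage $\alpha$. No trigger of $v$ is contained in any $F^\beta$ with $\beta<\alpha$, since otherwise $v$ would have fired already. At such a stage $\beta$, the rival $v^J$ is undominated:

- it beats $b(v)$, which $v$ does not beat;
- for $J'\ne J$, it beats the members of the nonempty set $J'\setminus F^\beta$, which $v^{J'}$ does not beat.

The second point uses the disjointness of the triggers. Thus all rivals survive at stage $\alpha$. Finally, $B^\alpha(v)\subsetneq B^\alpha(v^J)$ holds exactly when $J\subseteq F^\alpha$. So $v$ is eliminated at this step exactly when it fires.

For the second assertion, note that both players win exactly when their two strategies beat each other. Nothing beats a rival. No two nodes beat each other, and no two guards do. The only guard of any node that is beaten by a node is $v^1$, which is beaten by $v$. It beats $v$ in return exactly when $v$ is a goal. ∎

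### 4.2 Delayed observation

*Proof of Theorem 4.1.* Let $M$ be a two-counter machine, and take the layered network of Lemma 3.2.

*Colouring the network.* Whenever a node $v$ reads a node $u$, insert a new relay of $u$ into the layer of $v$, and let $v$ read this relay instead. By (1), each old firing time $T$ becomes $2T-1$, so the same old nodes fire as before. Give the old nodes to player 2 and the new relays to player 1. The network is still acyclic, and it is now two-coloured. Let the goals be the ports $t$ of all layers.

Form the matrix game of Section 4.1. Every node reads finitely many nodes, so nothing fires after stage $\omega$. By Lemmas 3.2 and 4.5, the following are equivalent:

- $S^*$ contains a profile won by both players;
- $S^\infty$ contains such a profile;
- some port $t$ never fires;
- $M$ halts.

*Locality.* Assign to each strategy the layer of the node that contributed it. We can then name the strategies by pairs (layer, letter), with letters from a finite alphabet $A$. Add as void strategies all pairs that name nothing for the player concerned, together with one strategy *never* for each player.

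The only nodes that read across layers are relays of player 1, and they read from the preceding layer. Hence, when player 2 plays $(k,b)$ and player 1 plays $(\ell,a)$, both lose unless $\ell\in\{k,k+1\}$. In those two cases, the winners depend only on $a$, $b$, $\ell-k$, and whether $k=0$. They are thus given by a finite table.

*The arena.* The actions are the letters of $A$ and one more action, *wait*. A player *stops* when he first plays a letter, and his later actions are ignored.

Suppose that player 2 stops in round $k$ with $b$, and player 1 stops in round $\ell\in\{k,k+1\}$ with $a$. The run then enters a sink whose winners are given by the table. On every other run, both players lose. Finitely many states suffice: they record whose turn it is, whether round 0 is over, and, for two rounds after player 2 stops, the data needed to consult the table. The objective of each player is to reach a sink at which he wins.

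*Correspondence of strategies.* Map each strategy to the round and letter with which it stops when the opponent always waits. Map it to *never* if it does not stop. These maps are onto. We check that they preserve the winners.

Let the strategies of players 2 and 1 have images $(k,b)$ and $(\ell,a)$, where $k$ or $\ell$ is $\infty$ for *never*.

If $\ell<k$, player 1 stops first, and both players lose. If $k=\ell=\infty$, nobody stops, and again both lose.

Otherwise $k$ is finite and $k\le\ell$. Player 2 then stops in round $k$ with $b$. Since $d\ge2$, in rounds up to $k+1$ player 1 has observed only waiting moves of player 2. He therefore acts in these rounds exactly as he would against an opponent who always waits. If $\ell\le k+1$, he stops in round $\ell$ with $a$, and the table applies. If $\ell>k+1$, both players lose.

In every case the winners are those of the matrix game. By Lemma 2.3, the instance with $W=\{1,2\}$ and $L=\emptyset$ is positive if and only if $M$ halts. ∎

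If $M$ does not halt, the ports $t$ fire at unboundedly large finite times. So the elimination need not stabilize after finitely many stages, unlike under perfect information [1, 2].

### 4.3 A bounded number of stages

We use Rabin's theorem [17]. It states that a set of labelled infinite trees is definable in monadic second-order logic (MSO) if and only if a nondeterministic tree automaton recognizes it. The translations are effective, and emptiness is decidable.

*Proof of Theorem 4.2.* Change the observations of player 2 so that he sees the actions of player 1, and only a dummy symbol for each of his own moves. A pure strategy can reconstruct its own past actions. So the old strategies map onto the new ones with the same outcomes, and Lemma 2.3 applies.

Let $\{i,j\}=\{1,2\}$. The modified game has the following property.

> $(\ast)$ Suppose that two histories have the same view for $j$, and contain the same actions of $j$. Then they have the same view for $i$.

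For $j=2$, the two histories are equal. For $j=1$, the view of player 2 consists only of the actions of player 1 and dummy symbols.

A strategy of player $i$ is a $\Sigma$-labelling of the tree $O_i^*$. We show by induction on $n$ that $S_1^n$ and $S_2^n$ are effectively MSO-definable. This is clear for $n=0$.

Let $R(\sigma,\sigma')$ mean that, against some $\tau\in S^n_j$, player $i$ wins with $\sigma$ and loses with $\sigma'$. Then $\sigma'$ dominates $\sigma$ exactly when $R(\sigma',\sigma)\wedge\neg R(\sigma,\sigma')$. It therefore suffices to define $R$ in MSO over $O_i^*$.

If $S_j^n$ is empty, so is $R$. Otherwise, let $\mathcal A$ recognize $S_j^n$, and delete the states of $\mathcal A$ that accept no tree. We claim that $R(\sigma,\sigma')$ holds if and only if there are two runs as follows. The first is consistent with $\sigma$ and won by $i$. The second is consistent with $\sigma'$ and lost by $i$. Each position of each run is annotated with a transition of $\mathcal A$, in such a way that:

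- (a) along each run, the transitions form an accepting path of $\mathcal A$ from its initial state. This path follows the view of $j$, and at each move of $j$ it reads the action played;
- (b) if the two runs give $j$ the same view after $m$ moves, they carry the same transition at position $m$.

Given $\tau$, we obtain these annotations from an accepting computation of $\mathcal A$ on $\tau$. Conversely, (a) and (b) specify consistent labels and transitions on two branches of $O_j^*$. Every state of $\mathcal A$ accepts some tree, so the remaining subtrees can be filled in. This gives the required $\tau$ and proves the claim.

Given (a), it is enough to impose (b) at those $m$ where the views of $i$ also agree. To see this, consider the least $m$ at which (b) fails. The earlier transitions agree, so the earlier actions of $j$ agree. By $(\ast)$, the views of $i$ agree after $m$ moves.

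Now write each annotated run along the branch of $O_i^*$ given by its view for $i$. Consistency with a strategy, winning, and condition (a) are MSO properties of a labelled branch. The restricted form of (b) concerns only the common part of the two branches. So $R$ is MSO-definable, which completes the induction.

Finally, the runs consistent with some strategy of $S_i^n$ form an effectively ω-regular set: guess an accepting path of a trimmed automaton for $S_i^n$. A run is an outcome of $S^n$ exactly when it belongs to this set for both players. The winning coalition problem thus reduces to emptiness of an ω-regular language. ∎

### 4.4 Blind players

*Proof of Theorem 4.3.* We use alternating Turing machines with finitely many one-way infinite tapes. Besides ordinary deterministic steps, a machine has existential and universal *choice* steps. A choice step resets the head of a designated tape and overwrites that tape. A *set choice* writes an arbitrary word of $\{0,1\}^\omega$, and a *number choice* writes an arbitrary word of $1^*0^\omega$.

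Write a configuration as an infinite word, with one track per tape and with markers for the heads and the control state. The set of configurations is then ω-regular, and so is the successor relation when both words are read synchronously.

*The network.* The nodes are the pairs $(c,r)$, where $c$ is a configuration and $r\in\mathbb Z/4\mathbb Z$. The parity of $r$ determines the owner. The inputs of $(c,r)$ are the nodes $(c',r+1)$ with $c'$ a successor of $c$. There are no blockers.

- If $c$ is universal, deterministic or accepting, its inputs form a single trigger. For an accepting configuration this trigger is empty.
- If $c$ is existential or rejecting, each input is a trigger by itself. A rejecting configuration thus has no trigger.

This network is two-coloured. Suppose that no infinite computation starts at $c$. By well-founded induction, $(c,r)$ fires if and only if the machine accepts from $c$. Take as the only goal the node $(c_0,0)$, where $c_0$ is the initial configuration with blank tapes.

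*The game.* Each strategy of the matrix game is specified by a finite tag and one or two configurations. Encode it by an infinite word, and regard all other words as void strategies. By the table in Section 4.1, the relation "$x$ beats $y$" is effectively ω-regular for each player. It is therefore recognized by a deterministic Muller automaton [18].

Let the two blind players alternately produce the letters of their words, while the arena runs both automata. By Lemmas 2.3 and 4.5, $S^\infty$ contains a profile won by both players exactly when the goal never fires.

*Second-order arithmetic.* Given a sentence, put its negation in prenex form. Build a machine that executes the quantifiers by choice steps, using one tape per variable, and then evaluates the quantifier-free part. Every computation from $c_0$ is finite. The goal never fires exactly when the original sentence is true.

*Uncountably many stages.* Consider a machine with one tape holding the characteristic sequence of a set $X$ of finite sequences of integers. It keeps a current sequence $w$, initially empty. If $w\notin X$, it accepts. Otherwise it universally chooses a number $n$ and continues with $wn$.

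Let $X$ be a well-founded tree. The node that starts the treatment of $w$ then fires. If $w\in X$, it fires later than the nodes that start the treatment of the sequences $wn$. So its firing time is at least the rank of $w$ in $X$.

Well-founded trees have arbitrarily large countable ranks. All sets $X$ occur as tape contents in this single network. By Lemma 4.5, strategies are eliminated beyond every countable stage. ∎

## 5 Perfect information

In this section all players are perfectly informed.

**Theorem 5.1.** *The winning coalition problem is undecidable for three-player games in which players 1 and 3 have safety objectives and player 2 has an energy objective with weights in $\{-1,0,1\}$.*

For the second result, we view a finite game tree as a relational structure. Its inner nodes are labelled by their owners, and its leaves by their sets of winners. Leaves are treated as sinks.

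**Theorem 5.2.** *No MSO sentence defines the finite three-player game trees in which player 2 wins some iteratively admissible profile.*

On finite trees a strategy can be represented by a set of nodes, and LTL properties of an outcome are MSO-definable. Hence no formula of Strategy Logic [19] defines this property either. This limitation of Strategy Logic is remarked on without proof in [2].

### 5.1 Values

Consider a safety game whose state set may be infinite. Assume that no edge leaves any of the sets $\mathrm{Bad}_i$. Let $E^0$ be the set of all edges.

In the arena restricted to the edges $E^n$, the *value* $\mathrm{val}_i^n(v)$ is:

- $1$ if player $i$ has a winning strategy from $v$;
- $-1$ if he wins no path from $v$;
- $0$ otherwise.

Values satisfy two local rules. At a state of player $i$, his value is the maximum of the values of the successors. At any other state, his value is $1$ if all successors have value $1$, is $-1$ if all have value $-1$, and is $0$ otherwise.

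Let $E^{n+1}$ consist of the edges of $E^n$ that preserve $\mathrm{val}^n_i$, where $i$ owns the source of the edge. Let $E^*=\bigcap_nE^n$. Each state has finitely many outgoing edges and keeps one at every stage, so it keeps one in $E^*$.

**Lemma 5.3.** *The outcomes of the profiles in $S^*$ are exactly the runs that use only edges of $E^*$.*

*Proof.* We first show that a strategy $\sigma$ of player $i$ is admissible in $S^0$ if and only if it preserves $\mathrm{val}^0_i$ at all his moves, on the histories consistent with $\sigma$.

Suppose that $\sigma$ lowers the value after a consistent history $h$. We modify it only after $h$. If the value at $h$ is $1$, play a winning strategy. If it is $0$, then $\sigma$ loses every continuation, and we follow a winning path instead. In both cases the new strategy dominates $\sigma$.

Conversely, suppose that $\sigma$ preserves the value. By the local rules, a consistent history of value $1$ has only winning continuations under $\sigma$. A consistent history of value at least $0$ has a continuation under $\sigma$ along which the value stays at least $0$. That continuation avoids $\mathrm{Bad}_i$.

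Now let $\sigma'$ win and $\sigma$ lose against some $\tau$. The two outcomes separate at a move of player $i$, after some history $h$. The value at $h$ is neither $-1$ nor $1$, so it is $0$. The move of $\sigma$ leads to value $0$, and that of $\sigma'$ to value at most $0$. The opponents can therefore follow $h$, help $\sigma$ win after its move, and defeat $\sigma'$ after its move. So $\sigma'$ does not dominate $\sigma$.

We now iterate. By induction on $n$, there are outcome-preserving maps from the sets $S_i^n$ onto the strategy sets of the arena $E^n$. Moreover, every strategy that uses only edges of $E^*$ lies in $S_i^n$ and is mapped to its restriction.

For the inductive step, Lemma 2.3 and the first part show that $S_i^{n+1}$ is the preimage of the value-preserving strategies of the arena $E^n$. Restrict such a strategy to the histories of the arena $E^{n+1}$. Any remaining choice outside $E^{n+1}$ occurs at a history inconsistent with the strategy, and we replace it by an edge of $E^{n+1}$. This map is onto and preserves outcomes.

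Thus every outcome of $S^*$ stays in every $E^n$. Conversely, a run in $E^*$ is the outcome of strategies that use only edges of $E^*$, and these strategies lie in every $S^n$. ∎

### 5.2 From networks to game graphs

We write the values of a state as a triple $(\mathrm{val}_1,\mathrm{val}_2,\mathrm{val}_3)$. We need three *constant* states. Each has two successors, which are sinks with prescribed winners.

| State | Owner | Winners at the two sinks | Values at every stage |
|---|---|---|---|
| $C_0$ | 2 | $\{1,3\}$ and $\emptyset$ | $(0,-1,0)$ |
| $C_1$ | 1 | $\{1,2\}$ and $\{1\}$ | $(1,0,-1)$ |
| $C_2$ | 1 | $\{1,2,3\}$ and $\{1\}$ | $(1,0,0)$ |

In each case the owner is indifferent between the sinks, so neither edge is ever removed.

A state is a *signal with date* $\theta\in\mathbb N\cup\{\infty\}$ if its values are $(0,0,0)$ at stages $n<\theta$, and $(0,-1,0)$ at stages $n\ge\theta$. For example, $C_0$ is a signal with date 0.

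Let $v$ be a node that has finitely many triggers, at least one, all finite and nonempty. Suppose that a state $y_u$ is given for each node $u$ read by $v$. The *gadget* of $v$ has the following states.

| State | Owner | Successors |
|---|---|---|
| $a_J$, for each trigger $J$ | 2 | $C_1$, and $y_u$ for all $u\in J$ |
| $\beta$, if $v$ has a blocker | 2 | $C_2$ and $y_{b(v)}$ |
| $x$ | 1 | $C_0$, all $a_J$, and $\beta$ if present |
| $y_v$ | 3 | $C_0$ and $x$ |

**Lemma 5.4.** *Suppose that each $y_u$ is a signal with date $\theta_u$. Put $\theta_J=\max_{u\in J}\theta_u$ and $\mu=\min_J\theta_J$. Let $\theta_b$ be the date of the blocker, or $\infty$ if there is none. Then $y_v$ is a signal. Its date is $\mu+3$ if $\mu<\theta_b$, and $\infty$ otherwise.*

*Proof.* At $a_J$, player 2 always has value $0$. He keeps the edge to $C_1$ forever, and the edge to $y_u$ lies in $E^n$ exactly when $n\le\theta_u$. Hence $a_J$ has values $(0,0,0)$ for $n\le\theta_J$, and $(1,0,-1)$ afterwards. Likewise, $\beta$ has values $(0,0,0)$ for $n\le\theta_b$, and $(1,0,0)$ afterwards.

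Put $m=\min(\mu,\theta_b)$. All edges of $x$ remain up to and including stage $m+1$. During these stages $\mathrm{val}_3(x)=0$, because of the successor $C_0$.

If $m$ is finite, then from stage $m+2$ on, $x$ keeps exactly the successors whose value for player 1 became $1$ at stage $m+1$. These are the $a_J$ with $\theta_J=m$, together with $\beta$ if $\theta_b=m$. So from stage $m+2$ on, $\mathrm{val}_3(x)$ is $-1$ if $\mu<\theta_b$, and is $0$ otherwise. At all stages $\mathrm{val}_2(x)=0$.

At $y_v$, player 3 therefore always has value $0$ and keeps the edge to $C_0$. That edge also keeps $\mathrm{val}_1(y_v)$ equal to $0$. The edge to $x$ is absent from stage $\mu+3$ on if $\mu<\theta_b$, and it stays forever otherwise. Finally, $\mathrm{val}_2(y_v)$ is $0$ while this edge is present, and is $-1$ once it is gone. ∎

Take the layered network of a machine $M$ from Lemma 3.2. Represent the ports of layer 0 by any signals with date 0, and all other nodes by their gadgets. Comparing Lemma 5.4 with (1) shows that $y_v$ has date $3(T(v)-1)$. This has the following consequence.

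**Corollary 5.5.** *Let $y$ represent the port $t$ of a layer $n\ge1$. If $M$ performs at least $n$ steps, player 2 loses every $E^*$-path from $y$. Otherwise, some $E^*$-path from $y$ is won by player 2 and lost by player 3.*

*Proof.* In the first case the date of $y$ is finite, so the value of player 2 is eventually $-1$. In the second case the date is $\infty$. Since $t$ is a relay, this means that $m=\infty$ in the proof of Lemma 5.4. The path through $y$, $x$, $a_J$ and $C_1$ to the sink with winners $\{1,2\}$ is then never cut. ∎

### 5.3 Energy objectives

*Proof of Theorem 5.1.* Build a finite arena containing one gadget for each node of the pattern of $M$. An edge that would lead to a port $u$ of the preceding layer now leads to the state $y_u$ of this single copy, and has weight $-1$.

Each sink that player 2 should lose has a self-loop of weight $-1$. For $i=1,3$, the set $\mathrm{Bad}_i$ consists of the sinks that player $i$ should lose.

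Add an initial state $p$ of player 1 and a state $p'$ of player 3. There are edges $p\to p'$ and $p'\to p$, and both states have an edge to $y_t$. The edge $p'\to p$ has weight $1$. All weights not yet specified are $0$.

Record the energy in the state. The states become pairs $(s,k)$ with $k\ge-1$, where the level $-1$ is never left. Player 2 now has the safety objective of avoiding level $-1$. The histories and their winners are unchanged, so Lemma 5.3 applies.

*Level $-1$.* Player 2 has value $-1$ throughout this level, so he removes no edge there. The constants keep their values for players 1 and 3.

Suppose that all gadget edges at this level are present at some stage. The successor $C_0$ gives $\mathrm{val}_1(y_v)=0$ and $\mathrm{val}_3(x)=0$ in every gadget. Hence $\mathrm{val}_3(y_v)=0$. Each state $a_J$ or $\beta$ has some successor $y_u$, so it has value $0$ for players 1 and 3. Hence $\mathrm{val}_1(x)=0$ as well, and no edge is removed.

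By induction on the stage, every $(y_v,-1)$ is a signal with date 0. It follows that, for $k\ge0$, the state $(y_v,k)$ represents the node $v$ of layer $k+1$.

*The initial loop.* Every $(y_t,k)$ has value $0$ for players 1 and 3 at all stages. By the local rules and induction on the stage, the same holds at $(p,k)$ and $(p',k)$ for $k\ge0$. No edge leaving these states is ever removed.

Take $W=\{2\}$ and $L=\{3\}$. The run that stays in the initial loop is won by player 3. Every other run enters some $(y_t,k)$ with $k\ge0$, and each such $k$ is possible. By Lemma 5.3 and Corollary 5.5, the instance is positive exactly when $M$ performs fewer than $k+1$ steps for some $k$. This means that $M$ halts. ∎

The unfolded arena is the configuration graph of a one-counter automaton. So the same proof gives undecidability for three-player safety games on one-counter graphs.

### 5.4 Logical definability

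*Proof of Theorem 5.2.* Suppose that a sentence $\varphi$ defines the property. We show how to decide whether a two-counter machine $M$ halts.

Represent the ports of layer 0 by $C_0$, and all other nodes by their gadgets. For a port $u$, let $H_n(u)$ be the finite tree obtained by unfolding the arena from the state that represents $u$ in layer $n$. By Lemma 5.3 and Corollary 5.5, $M$ halts if and only if $H_n(t)$ satisfies $\varphi$ for some $n\ge1$.

For a fixed $M$, these trees have bounded degree. We can therefore compute a deterministic bottom-up tree automaton that is equivalent to $\varphi$ on them [20]. Each tree $H_{n+1}(u)$ is a fixed finite context filled with copies of the four trees $H_n(u')$. So the four automaton states reached on the trees $H_{n+1}(u)$ are a fixed function of the four states reached on the trees $H_n(u')$.

This function acts on a finite set. By iterating it until a tuple repeats, we decide whether some $H_n(t)$ is accepted. This contradicts the undecidability of halting. ∎

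## 6 Conclusion

The decidability of iterated admissibility in [1, 2] does not survive a delay of two moves in one player's observations, nor the addition of one energy objective. In both cases the reason is that weak dominance compares elimination stages. Under one-sided imperfect information, bounding the number of stages restores decidability for alternating ω-regular games.

We have not treated delay 1, that is, concurrent games. We also leave open whether two players suffice in Theorem 5.1, and the exact degrees of the undecidable problems.
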